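\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\Ci}{\operatorname{Ci}}

\begin{document}

\title{Resonance interaction between two entangled massive objects beyond linearized gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the resonance quadrupole-quadrupole interaction between two entangled objects through second order in Newton's constant $G$, where the masses of the objects first contribute. The interaction energy and the collective decay rate are obtained in closed form, for arbitrary polarizations and any ratio of the distance $r$ to the transition wavelength. In the near regime, the known $r^{-5}$ interaction acquires an $r^{-8}$ recoil term and an $r^{-6}$ relativistic term. In the far regime, the correction grows relative to the linearized result as $\ln r$. We therefore also derive the leading large-distance interaction to all orders in both masses. Its amplitude falls as $r^{-1}$ and is fixed by the decay rates of the isolated objects, and its phase contains the Shapiro delay of the exchanged graviton. At sufficiently large distances, linearized gravity does not determine even the sign of the interaction.
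\end{abstract}

\maketitle

\section{Introduction}

General relativity, treated as an effective field theory, makes definite quantum predictions at low energies. One is the $r^{-3}$ correction to the Newtonian potential~\cite{Donoghue}. Another is the Casimir-Polder-like potential between two gravitationally polarizable objects in their ground states, which varies as $r^{-10}$ in the near regime and $r^{-11}$ in the far regime~\cite{Ford,Wu}. A much stronger interaction arises when the objects share one excitation, since a single graviton can then be exchanged. Hu, Hu, Yu and Wu~\cite{HHYW} showed that this resonance interaction varies as $r^{-5}$ in the near regime and as $r^{-1}\cos\omega_0r$ in the far regime, where $\omega_0$ is the transition frequency. Later studies of quantum quadrupole interactions have included external radiation, boundaries and time dependence (see Refs.~\cite{ext,dyn} and references therein), as well as gravitomagnetic couplings~\cite{Hao}.

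In these calculations the graviton propagates in flat spacetime. However, an object with a mass quadrupole also has a mass, which scatters and delays the graviton. The mass also produces a static tidal field, through which the other object moves when the graviton reaches it. Parts of this problem are understood. The interaction of bodies with arbitrary multipoles is known at first post-Newtonian order~\cite{RF,Kopeikin}, which requires $\omega_0r\ll1$. The metric of a single oscillating quadrupole is known to first order in its mass~\cite{BD,Blanchet}, and the resulting tail factor in its radiation has been resummed~\cite{AF,DN}; see Ref.~\cite{CSZ} for recent high-order results for scalar waves. Entangled atoms have also been studied in curved spacetime, but as test objects coupled to a scalar or electromagnetic field~\cite{Menezes,Singha}. To our knowledge, the fully retarded gravitational resonance interaction has been known only at order $G$.

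In this paper, we obtain it at order $G^2$ for all $\omega_0r$, and to all orders in $G$ at leading order in $1/r$. We first express the interaction through a gauge-invariant tidal response, and reduce its $G^2$ term to a problem on a Schwarzschild background. We then solve that problem in closed form, and finally treat the far regime without expanding in the masses. We set $c=\hbar=1$ unless stated otherwise and keep $G$ explicit. The indices $i,j,k,l$ run from 1 to 3 and $a,b$ from 1 to 2. Repeated indices are summed, and $\langle ab\rangle$ denotes the two-dimensional symmetric tracefree part.

\section{Basic equations}
\label{sec_ba}

We consider two nonrotating pointlike objects $X=A,B$, with masses $M_X$ and no permanent higher multipoles. Each has two internal levels $|g\rangle$ and $|e\rangle$. The transition quadrupoles $q_X^{ij}=\langle g|Q_X^{ij}|e\rangle$ are symmetric and tracefree, and we take them real as in Ref.~\cite{HHYW}. The system is described by the worldline action~\cite{GR}
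\beq\label{action}
S=S_{\rm EH}+\sum_X\int d\tau_X\Big(-M_X+L_X-\frac12Q_X^{ij}E_{ij}\Big)+S_{\rm sup}.
\eeq
Here $S_{\rm EH}$ is the Einstein-Hilbert action and $L_X$ is the internal Lagrangian. The tidal tensor $E_{ij}=R_{0i0j}$ is evaluated in the Fermi-Walker transported rest frame of the object, and its sign is such that $E_{ij}=\partial_i\partial_j\Phi$ for a Newtonian potential $\Phi$.

The term $S_{\rm sup}$ describes the supports that keep the mean positions fixed, which can be left implicit at order $G$. We take them to be conservative and to act on the centers of mass. We also take them to be weak: their stress-energy and stiffness are proportional to the force $GM_AM_B/r^2$ that they balance. No other property of the supports will be needed. To order $G$, the static background in harmonic coordinates is
\beq\label{bg}
ds^2=-(1-2U)dt^2+(1+2U)d\vec x^{\,2},\qquad U=\sum_X\frac{GM_X}{|\vec x-\vec x_X|}.
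\eeq
We define $r=|\vec x_B-\vec x_A|$ in these coordinates and let the third axis point from A to B. Both transitions have frequency $\omega_0$ with respect to $t$. The values of $\omega_0$ and $q_X^{ij}$ are those of the objects in place, so they include any redshift or static tidal distortion due to the companion.

The objects are prepared in one of the entangled states
\beq
\psi_\pm=\frac{1}{\sqrt2}\big(|g_A\rangle|e_B\rangle\pm|e_A\rangle|g_B\rangle\big),
\eeq
and the field is in its vacuum. The transitions are driven by
\beq
H_I=\frac12\sum_XN_XQ_X^{ij}\Delta E^X_{ij},
\eeq
where $N_X=d\tau_X/dt$ on the background. The quantity $\Delta E^X_{ij}$ is the perturbation of the tidal tensor measured on the perturbed worldline and in the perturbed frame, so it is gauge invariant. At second order in $H_I$, the two time orderings of the transition $|e_Ag_B\rangle\to|g_Ae_B\rangle$ add up to the effective matrix element
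\beq\label{Kubo}
V=-\frac i4N_AN_B\,q_B^{ij}q_A^{kl}\int_0^\infty dt\,e^{i(\omega_0+i0)t}\,
\big\langle[\Delta E^B_{ij}(t),\Delta E^A_{kl}(0)]\big\rangle .
\eeq
Only the commutator appears. This is the radiation reaction term of the formalism of Ref.~\cite{DDC} used in Ref.~\cite{HHYW}. Time-reversal invariance of the background implies reciprocity, that is, the reverse transition has the same matrix element. The diagonal matrix elements affect $\psi_+$ and $\psi_-$ equally and are not part of the resonance interaction. The resonance energy and the collective decay rate are therefore
\beq\label{def}
\delta E_{AB}=\pm\re V,\qquad \Gamma_{AB}=-2\im V,
\eeq
where $\pm\Gamma_{AB}$ is the interference term in the decay rate of $\psi_\pm$.

We work to bilinear order in the quadrupoles and neglect graviton loops. Loops give relative corrections of order $G\omega_0^2$ and $G/r^2$. These are smaller than the terms kept below by $\omega_0/M$ and $1/(Mr)$, where
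\beq
M=M_A+M_B .
\eeq
The retarded commutator in Eq.~(\ref{Kubo}) is then the classical response function, and Kubo's formula gives
\beq\label{Vcl}
V=\frac12N_B\,q_B^{ij}\Delta E_{ij}.
\eeq
Here $\Delta E_{ij}e^{-i\omega_0t}$ is the tidal perturbation measured by B when A carries the prescribed quadrupole $q_A^{ij}e^{-i\omega_0t}$ and there is no incoming radiation.

The dependence of $V$ on the masses is strongly constrained. The classical equations are unchanged under $G\to G/\lambda$, $M_X\to\lambda M_X$, $q_X\to\lambda q_X$, while $V\to\lambda V$. The $G^n$ term of $V$ is thus homogeneous of degree $n-1$ in the masses. It is also a polynomial in them. Indeed, an inverse mass arises only from the recoil of A under the force on its own quadrupole, and this displacement sources the field with a factor $M_A$. Apart from cancelling the static attraction, the supports enter in two ways. Their stress-energy changes the background at order $G^2$, and their stiffness changes the recoil, which is itself a $G^2$ effect in $V$, at relative order $G$. Both contribute to $V$ only at order $G^3$. Hence
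\beq\label{mass}
V=GV_1+G^2\big(M_AV_A+M_BV_B\big)+O(G^3),
\eeq
with coefficients independent of the masses and of the supports. By reciprocity, $V_B$ follows from $V_A$ by exchanging the labels A and B. It is therefore enough to calculate $V$ for $M_B\to0$.

\section{Resonance interaction between two entangled massive objects}
\label{sec_G2}

For $M_B\to0$ the background is the Schwarzschild metric. Let $\mu=GM_A$ and $f=1-2\mu/\rho$, where $\rho$ is the areal radius, so that B sits at $\rho=r+\mu$. The quadrupole of A generates an even-parity perturbation with $\ell=2$. In the Regge-Wheeler gauge~\cite{RW},
\beq\label{RW}
ds^2=-f(1-HY)dt^2+2H_1Y\,dt\,d\rho+\frac{1+HY}{f}d\rho^2+\rho^2(1+KY)d\Omega^2,
\eeq
where $Y=q_A^{ij}n_in_je^{-i\omega_0t}$ and $n_i$ is the radial unit vector. The vacuum equations reduce to the Zerilli equation~\cite{Zerilli}
\beq\label{Zer}
f(fZ')'+\Big[\omega_0^2-f\,\frac{24\rho^3+24\mu\rho^2+36\mu^2\rho+18\mu^3}{\rho^3(2\rho+3\mu)^2}\Big]Z=0,
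\eeq
where a prime denotes the derivative of a function with respect to its argument. The metric is recovered from~\cite{Martel}
\beq
K=fZ'+\frac{6(\rho^2+\mu\rho+\mu^2)}{\rho^2(2\rho+3\mu)}Z,\qquad
W\equiv\rho K'-H=\frac{2\rho+3\mu}{\rho f}\Big(K-\frac{3Z}{\rho}\Big),
\eeq
and $H_1=-i\omega_0(\rho Z)'+O(\mu)$. Expanding to first order in $\mu$ and eliminating $Z''$, we have
\begin{align}
K&=fZ'+\Big(\frac3\rho-\frac{3\mu}{2\rho^2}\Big)Z,\qquad
W=\Big(2+\frac{3\mu}{\rho}\Big)Z'-\frac{3\mu}{\rho^2}Z,\nonumber\\
H&=\Big(1-\frac{9\mu}{2\rho}\Big)Z'+\Big[\frac3\rho-\frac{6\mu}{\rho^2}-\omega_0^2(\rho+2\mu)\Big]Z.\label{KWH}
\end{align}

We first evaluate the tidal tensor in a frame adapted to the spheres of constant $t$ and $\rho$. These spheres have Gaussian curvature $(1+2KY)/\rho^2$. Their extrinsic curvatures are pure traces, the radial one being $\kappa\delta_{ab}$ with $\kappa=\sqrt f\,(1+WY/2)/\rho$. In vacuum and to linear order, the Gauss and Codazzi equations give $E_{33}=\kappa^2-(1+2KY)/\rho^2$ and $E_{3a}=-D_a\kappa/\rho$, where $D_a$ is the derivative on the unit sphere. The tracefree angular part comes only from the second angular derivatives of $g_{tt}$. The perturbations at fixed coordinates are thus
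\beq\label{dE}
\delta E_{33}=\frac{fW-2K}{\rho^2}Y,\quad
\delta E_{3a}=-\frac{\sqrt f\,W}{2\rho^2}D_aY,\quad
\delta E_{\langle ab\rangle}=-\frac{H}{2\rho^2}D_{\langle a}D_{b\rangle}Y.
\eeq

The wave also displaces and rotates B within the static tidal field $\mu(\delta_{ij}-3n_in_j)/\rho^3$. Let $\xi_i$ be the displacement, and let $\vartheta_a$ be the tilt of the third axis of B away from the local radial direction. Then
\beq\label{Lag}
\Delta E_{33}=\delta E_{33}+\frac{6\mu}{\rho^4}\xi_3,\quad
\Delta E_{3a}=\delta E_{3a}+\frac{3\mu}{\rho^3}\vartheta_a,\quad
\Delta E_{\langle ab\rangle}=\delta E_{\langle ab\rangle}.
\eeq
The velocity of B does not contribute at linear order, because the background has no gravitomagnetic curvature. We need $\xi_i$ and $\vartheta_a$ only at $\mu=0$, where B moves freely. With $h_{\mu\nu}$ the perturbation in Eq.~(\ref{RW}), the geodesic equation $\ddot\xi_i=\frac12\partial_ih_{00}-\dot h_{0i}$ gives
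\beq
\xi_3=-\frac{H'+2i\omega_0H_1}{2\omega_0^2}Y=-\Big[\frac{\rho Z'}{2}+\frac{3(\rho Z)'}{2\omega_0^2\rho^2}\Big]Y,\qquad
\xi_a=-\frac{H}{2\omega_0^2\rho}D_aY.
\eeq
By parallel transport, the third axis of B turns at the rate $H_1D_aY/(2\rho)$. The radial direction at the displaced position is turned by $\xi_a/\rho$. Therefore
\beq
\vartheta_a=\frac{iH_1}{2\omega_0\rho}D_aY-\frac{\xi_a}{\rho}
=\frac12\Big[Z'+\frac{Z'+3Z/\rho}{\omega_0^2\rho^2}\Big]D_aY.
\eeq
Substituting into Eq.~(\ref{Lag}), we find
\begin{align}
\Delta E_{33}&=-\frac{6}{\rho^3}\Big[Z+\frac{3\mu(\rho Z)'}{2\omega_0^2\rho^3}\Big]Y,\nonumber\\
\Delta E_{3a}&=-\frac1{\rho^2}\Big[\Big(1-\frac\mu\rho\Big)Z'-\frac{3\mu Z}{2\rho^2}
-\frac{3\mu}{2\omega_0^2\rho^3}\Big(Z'+\frac{3Z}\rho\Big)\Big]D_aY.\label{DE}
\end{align}

Next we solve for $Z$. To first order in $\mu$, Eq.~(\ref{Zer}) is equivalent to
\beq
u''+\Big(\omega_0^2+\frac{4\mu\omega_0^2}{\rho}-\frac6{\rho^2}+\frac{2\mu}{\rho^3}\Big)u=0,\qquad u=\sqrt f\,Z.
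\eeq
The last term is removed by using $\rho+\mu/6$ as the variable. What remains is the Coulomb wave equation, whose role in gravitational tails is well known~\cite{MST,AF}. Introducing
\beq
x=\omega_0r,\qquad \epsilon=GM\omega_0,
\eeq
where for now $M=M_A$, we have
\beq\label{Coul}
Z=\frac{G\omega_0^2}{\sqrt f}\,w\Big(x+\frac{7\epsilon}{6}\Big),\qquad
\mathcal Dw=-\frac{4\epsilon}{x}w,\qquad \mathcal D=\frac{d^2}{dx^2}+1-\frac6{x^2}.
\eeq
The Newtonian field of the quadrupole, $H\to3G/\rho^3$, requires $w\to3/x^2$ at small $x$. This coefficient has no correction of order $\epsilon$, because matching to the local, time-reversal invariant coupling (\ref{action}) produces only even powers of $\omega_0$. The outgoing solution with this normalization is $w=w_0+\epsilon w_1$, with
\beq\label{w}
w_0=e^{ix}\Big(\frac3{x^2}-\frac{3i}{x}-1\Big),\qquad
w_1=2i\big(Lw_0+\cI\bar w_0\big)+e^{ix}\Big(3i-\frac9x\Big).
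\eeq
A bar denotes complex conjugation, and
\beq
L=\ln2x+\gamma-\frac{i\pi}{2},\qquad
\cI=\int_x^\infty\frac{e^{2iy}}{y}dy=-\Ci(2x)+i\Big[\frac\pi2-\Si(2x)\Big],
\eeq
where $\gamma$ is Euler's constant and $\Si$ and $\Ci$ are the sine and cosine integrals. To verify Eq.~(\ref{w}), note that $\mathcal D$ maps the two terms of $w_1$ to $e^{ix}(-48x^{-3}+12ix^{-2}+4x^{-1})$ and $36x^{-3}e^{ix}$, whose sum is $-4w_0/x$. The solution is outgoing because $\cI\bar w_0\propto e^{ix}/x$ at large $x$. It is correctly normalized because $w_1=3/x+O(x)$ at small $x$. We will also need
\beq\label{wp}
w_0'=e^{ix}\Big(-\frac6{x^3}+\frac{6i}{x^2}+\frac3x-i\Big),\quad
w_1'=2i\big(Lw_0'+\cI\bar w_0'\big)+e^{ix}\Big(\frac{21}{x^2}-\frac{9i}{x}-3\Big).
\eeq

On the axis, omitting $e^{-i\omega_0t}$, we have $Y=q_A^{33}$, $D_aY=2q_A^{3a}$ and $D_{\langle a}D_{b\rangle}Y=2q_A^{\langle ab\rangle}$. We split $q_A^{ij}q_B^{ij}$ into the parts with angular momentum $0$, $\pm1$ and $\pm2$ about the axis,
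\beq
\Pi_0=\frac32q_A^{33}q_B^{33},\qquad \Pi_1=2q_A^{3a}q_B^{3a},\qquad
\Pi_2=q_A^{\langle ab\rangle}q_B^{\langle ab\rangle}.
\eeq
With $N_B=\sqrt f$, Eq.~(\ref{Vcl}) becomes
\beq\label{V}
V=-\frac{G\omega_0^5}{2}\sum_{m=0}^2\Pi_m\cK_m(x).
\eeq
To find $\cK_m$, we use $\omega_0\rho=x+\epsilon$ and the expansions of Eq.~(\ref{Coul}),
\beq
\frac{Z}{G\omega_0^2}=w+\epsilon\Big(\frac{w_0}{x}+\frac76w_0'\Big),\qquad
\frac{Z'}{G\omega_0^3}=w'+\epsilon\Big[\frac{w_0'}{x}+\Big(\frac6{x^2}-\frac76\Big)w_0\Big],
\eeq
where the right-hand sides are evaluated at $x$. Equations (\ref{KWH}), (\ref{dE}) and (\ref{DE}) then give
\begin{align}
\cK_0&=\frac6{x^3}\Big\{w+\epsilon\Big[\Big(\frac3{2x^3}-\frac3x\Big)w_0+\Big(\frac76+\frac3{2x^2}\Big)w_0'\Big]\Big\},\nonumber\\
\cK_1&=\frac2{x^2}\Big\{w'+\epsilon\Big[\Big(\frac9{2x^2}-\frac9{2x^4}-\frac76\Big)w_0-\Big(\frac3x+\frac3{2x^3}\Big)w_0'\Big]\Big\},\label{Kw}\\
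\cK_2&=\frac1{x^2}\Big\{\Big(\frac3x-x\Big)w+w'-\epsilon\Big[\Big(\frac9{x^2}+\frac{13}6\Big)w_0+\Big(\frac3x+\frac{7x}6\Big)w_0'\Big]\Big\}.\nonumber
\end{align}

Each $\Pi_m$ is unchanged when A and B are exchanged and the axis is reversed. Hence $V_B=V_A$ in Eq.~(\ref{mass}), and Eqs.~(\ref{V}) and (\ref{Kw}) hold for \emph{any mass ratio}, with $\epsilon=G(M_A+M_B)\omega_0$. Inserting Eqs.~(\ref{w}) and (\ref{wp}), we arrive at
\beq\label{main}
\cK_m=k_m+\epsilon\Big[2i\big(Lk_m+\cI\bar k_m\big)+\frac{e^{ix}}{x^8}S_m\Big],\qquad k_m=\frac{e^{ix}}{x^5}P_m,
\eeq
where
\begin{align}
P_0&=18-18ix-6x^2,\nonumber\\
P_1&=-12+12ix+6x^2-2ix^3,\\
P_2&=3-3ix-3x^2+2ix^3+x^4,\nonumber
\end{align}
and
\begin{align}
S_0&=-27+27ix-78x^2+87ix^3-15x^4+11ix^5,\nonumber\\
S_1&=-9+9ix+63x^2-60ix^3+8x^4-5ix^5-\tfrac{11}{3}x^6,\label{S}\\
S_2&=-9x^2+9ix^3-\tfrac{11}{2}x^4+\tfrac52ix^5+\tfrac{14}{3}x^6-\tfrac{11}{6}ix^7.\nonumber
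\end{align}
By Eq.~(\ref{def}), the resonance interaction energy through order $G^2$ is
\begin{align}\label{energy}
\delta E_{AB}=\mp\frac{G\omega_0^5}{2}\sum_m\Pi_m\Big\{&\big[1+2\epsilon\Si(2x)\big]\re k_m
-2\epsilon\big[\ln2x+\gamma+\Ci(2x)\big]\im k_m\nonumber\\
&+\frac{\epsilon}{x^8}\re\big(e^{ix}S_m\big)\Big\},
\end{align}
where the upper sign belongs to $\psi_+$. The collective decay rate is
\begin{align}\label{rate}
\Gamma_{AB}=G\omega_0^5\sum_m\Pi_m\Big\{&\big[1+2\pi\epsilon-2\epsilon\Si(2x)\big]\im k_m
+2\epsilon\big[\ln2x+\gamma-\Ci(2x)\big]\re k_m\nonumber\\
&+\frac{\epsilon}{x^8}\im\big(e^{ix}S_m\big)\Big\}.
\end{align}
The expansion in $G$ applies when $GM/r$, $GM/(\omega_0^2r^3)$ and $\epsilon\max(1,\ln x)$ are small.

In the near regime, $x\ll1$, Eq.~(\ref{energy}) gives, in SI units,
\begin{align}\label{near}
\delta E_{AB}\simeq\mp\frac{G}{2r^5}\Big[&\big(18\Pi_0-12\Pi_1+3\Pi_2\big)-\frac{9GM}{\omega_0^2r^3}\big(3\Pi_0+\Pi_1\big)\nonumber\\
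&-\frac{3GM}{2c^2r}\big(61\Pi_0-39\Pi_1+6\Pi_2\big)\Big].
\end{align}
The omitted terms are of order $x^2$ times the first or the third term. The $r^{-8}$ term contains no factor of $c$ and is due to recoil: the quadrupole of one object shakes the other in a static tidal field. It is absent for purely transverse polarization, for which the interaction is multiplied by $1-3GM/(c^2r)$. For a self-gravitating object of radius $R$, the recoil term has relative size $(R/r)^3$. The static tidal change of $q_X^{ij}$ can be equally large, which is why $q_X^{ij}$ was defined for the objects in place.

In the far regime, $x\gg1$, only $m=2$ survives at order $1/r$, and
\beq\label{far}
V\simeq-\frac{G\omega_0^4}{2r}\Pi_2\,e^{ix}\Big[1+\pi\epsilon+2i\epsilon\Big(\ln2x+\gamma-\frac{11}{12}\Big)\Big].
\eeq

We have three checks of these results. First, at $\epsilon=0$ we recover Ref.~\cite{HHYW}, whose functions are $D_{3333}=-\frac43x^5\re k_0$, $D_{1313}=-x^5\re k_1$ and $D_{1212}=-x^5\re k_2$. At order $\epsilon$, the constants $\pi$ and $11/12$ in Eq.~(\ref{far}) are those of the known quadrupole tail in harmonic coordinates~\cite{BD}. The $r$-independent term in the small-$x$ expansion of Eq.~(\ref{rate}) is $\frac25G\omega_0^5q_A^{ij}q_B^{ij}(1+2\pi\epsilon)$, which contains the known tail enhancement for a single source of mass $M$.

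Second, the function $\cK_2$ can be obtained independently from the harmonic-gauge metric in Eqs.~(2.5) and (2.8) of Ref.~\cite{Blanchet}. In terms of the even-parity amplitudes $h_{tt}$, $j_t$, $j_\rho$ and $\mathcal G$ of Ref.~\cite{MP} (the last is called $G$ there), one has in any gauge
\beq
fH=h_{tt}-2\partial_tj_t+\rho^2\partial_t^2\mathcal G+\frac{2\mu f}{\rho^2}j_\rho-\mu f\,\partial_\rho\mathcal G .
\eeq
For that metric, the coefficient of $\epsilon$ in $fH/(G\omega_0^3)$ is
\beq
-4J_2+8ixJ_1+4x^2J_0+e^{ix}\Big(-\frac6{x^4}+\frac{6i}{x^3}+\frac7{2x^2}-\frac{3i}{2x}-\frac73-\frac{11ix}{6}\Big),
\eeq
where $J_\ell=\int_1^\infty Q_\ell(y)e^{ixy}dy$ and $Q_\ell$ is the Legendre function of the second kind. The three integral terms add up to $2ix^2(Lk_2+\cI\bar k_2)+e^{ix}(8+6i/x-12/x^2)$. Since $\cK_2=(1-\epsilon/x)fH/(G\omega_0^3x^2)$, this reproduces all six coefficients of $S_2$. It also confirms the normalization of $w$.

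Third, the recoil and precession terms are tested by the Bianchi identity. A family of test objects like B, filling space, has the spatial metric $(1+2U)\delta_{ij}+2\Delta E_{ij}/\omega_0^2$ to the order required. The total tidal tensor must be divergence free in this metric at linear order in $q_A$. For $e_m=(1+\epsilon/x)\cK_m$, this condition reads
\begin{align}
e_0'+\frac3x(e_0-e_1)&=\epsilon\Big(\frac{3e_0}{x^2}-\frac{3e_0'}{x^3}+\frac{9e_1}{x^4}\Big),\nonumber\\
e_1'+\frac1x(3e_1-e_0-2e_2)&=\epsilon\Big(\frac{3e_1}{x^2}+\frac{3e_1'}{x^3}-\frac{6e_0}{x^4}\Big).
\end{align}
By Eq.~(\ref{Coul}), the functions (\ref{Kw}) satisfy both relations identically through order $\epsilon$.

\section{Resonance interaction in the far regime to all orders in $G$}
\label{sec_far}

The logarithm in Eq.~(\ref{far}) shows that the expansion in $G$ fails at large distances, however small the masses are. We now take $r\to\infty$ at fixed $GM_A\omega_0$ and $GM_B\omega_0$, which need not be small. The objects may be strongly self-gravitating, provided that each has a spherical ground state when isolated. The effects of the supports and of the static tides vanish in this limit.

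By spherical symmetry, the wave that an isolated object radiates to a large harmonic distance $d$ differs from its flat-spacetime form only by a Coulomb phase and a complex constant $\cT_X$,
\beq\label{one}
h^X_{ij}=-\frac{2G\omega_0^2}{d}\,\cT_X\,(q_X^{ij})^{\rm TT}\,e^{i\omega_0[d+2GM_X\ln(2\omega_0d)]},
\eeq
where TT denotes the transverse tracefree projection. This defines the one-body tail factor $\cT_X$ to all orders. The energy flux of the wave, divided by $\omega_0$, is the radiative decay rate of the isolated object,
\beq\label{Gam}
\Gamma_X=\frac25G\omega_0^5\,|\cT_X|^2\,q_X^{ij}q_X^{ij}.
\eeq

Now let $h^A$ and $h^B$ be the outgoing perturbations of the full two-body background driven by $q_A$ and $q_B$. We convert $V$ into a surface integral, as is done for exchange splittings in molecules~\cite{Herring}. The perturbation equations follow from an action, so Green's identity applies. We use it on the half-space that contains B and is bounded by the midplane between the objects. The volume term is the coupling (\ref{Vcl}) of $q_B$ to $h^A$. The hemisphere at infinity gives nothing, since both waves are outgoing there. On the midplane the background tends to flat spacetime as $r\to\infty$, and both waves are locally plane. The boundary term then follows from the quadratic Lagrangian $-(\partial_\mu h_{ij})^2/(64\pi G)$, and
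\beq\label{Green}
V\simeq\frac1{32\pi G}\int d^2y\,\big(h^B_{ij}\partial_3h^A_{ij}-h^A_{ij}\partial_3h^B_{ij}\big),
\eeq
where $y^a$ are the coordinates on the midplane.

The phase of the integrand is stationary on the axis, and the region $y\sim\sqrt{r/\omega_0}$ dominates. The direct wave from A reaches this region along rays that stay at a distance of at least $r/2$ from B. The field of B can therefore be treated there by geometrical optics. It changes the amplitude and polarization in Eq.~(\ref{one}) by $O(GM_B/r)$. By Eq.~(\ref{bg}) the refractive index is $1+2U$, so it also adds the phase
\beq
2GM_B\omega_0\int_0^{r/2}\frac{dl}{r-l}=2GM_B\omega_0\ln2 .
\eeq
The variation of the mass-dependent phases across the dominant region is $O(GM/r)$. Terms of second order in the potentials add $O(G^2M^2\omega_0r^{-1}\ln r)$ to the phase. A wave from A that returns to the midplane after scattering off B has been deflected by at least a right angle, and is smaller than the direct wave by a factor $O(1/r)$. All these corrections vanish in the limit, and the same statements hold with A and B exchanged.

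Each wave has $d\simeq r/2+y^2/r$, so it carries the Coulomb phase $2GM_X\omega_0\ln(\omega_0r)$. Adding all the phases, we obtain
\beq
h^A_{ij}h^B_{ij}\simeq\frac{16G^2\omega_0^4}{r^2}\,\cT_A\cT_B\,\Pi_2\,
e^{i\omega_0[r+2GM\ln(2\omega_0r)]}\,e^{2i\omega_0y^2/r}.
\eeq
The derivatives in Eq.~(\ref{Green}) supply a factor $2i\omega_0$, and the Fresnel integral equals $i\pi r/(2\omega_0)$. Thus
\beq\label{all}
V\simeq-\frac{G\omega_0^4}{2r}\,\Pi_2\,\cT_A\cT_B\,e^{i\omega_0[r+2GM\ln(2\omega_0r)]}.
\eeq
Equations (\ref{Coul}) and (\ref{w}) give $\cT_X=1+GM_X\omega_0[\pi+2i(\gamma-11/12)]+O(G^2)$. The expansion of Eq.~(\ref{all}) therefore agrees with Eq.~(\ref{far}), which was derived by a different method.

Using Eq.~(\ref{Gam}) and restoring SI units, we find that to all orders in both masses
\beq\label{allE}
\delta E_{AB}\simeq\mp\frac{5\hbar c\,\eta\sqrt{\Gamma_A\Gamma_B}}{4\omega_0r}
\cos\Big(\frac{\omega_0r}{c}+\frac{2GM\omega_0}{c^3}\ln\frac{2\omega_0r}{c}+\delta_A+\delta_B\Big).
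\eeq
Here $\delta_X=\arg\cT_X$, and $\eta=\Pi_2/(q_A^{ij}q_A^{ij}\,q_B^{kl}q_B^{kl})^{1/2}$ depends only on the polarizations.

This result has three consequences. First, the $r^{-1}$ law survives to all orders in $G$, and its amplitude is fixed by the decay rates and polarizations, whatever the internal structure of the objects. The Cauchy-Schwarz inequality gives $|\eta|\le1$, with equality for proportional, purely transverse quadrupoles. The largest possible amplitude is therefore $5\hbar c\sqrt{\Gamma_A\Gamma_B}/(4\omega_0r)$.

Second, the logarithmic phase is the Shapiro delay~\cite{Shapiro} of the exchanged graviton, and no change of the constants $q_X^{ij}$ and $\omega_0$ can absorb it. Nor is it removed by using the proper distance in place of $r$, which only halves its coefficient. The interaction slips by half a period relative to the linearized prediction each time $r$ grows by the factor $e^{\pi/(2\epsilon)}$. This is negligible for laboratory objects, but not for compact ones. For two bodies of $1.4$ solar masses with $\omega_0/2\pi=2$~kHz, values typical of neutron stars, $\epsilon\approx0.17$. The factor is then about $10^4$, and the first-order amplitude correction $\pi\epsilon$ is about one half.

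Third, the $G^2$ term found here has the same order, $G^2\hbar$, as the monopole-monopole quantum correction $V_m\sim\hbar G^2M^2/(c^3r^3)$~\cite{Donoghue}. For similar objects of radius $R$, the estimate $q^2\sim\hbar MR^2/\omega_0$ of Refs.~\cite{Ford,HHYW} shows that the amplitude of the $G^2$ term in Eq.~(\ref{far}) is $(\omega_0^2Rr/c^2)^2\,V_m$, up to a logarithm. For $r\gg c^2/(\omega_0^2R)$ it is thus the larger of the two.

\section{Discussion}

We have extended the gravitational resonance interaction between two entangled objects beyond linearized gravity. Equations (\ref{energy}) and (\ref{rate}) give the interaction energy and the collective decay rate through order $G^2$, for any mass ratio, any polarizations and any value of $\omega_0r$. They include the scattering of the graviton by both masses, together with the recoil and precession of both objects, and they depend on the masses only through their sum. Equation (\ref{allE}) gives the leading large-distance term to all orders in the masses. It is an asymptotic result, obtained by geometrical optics and stationary phase, and it reduces the two-body interaction to the decay rates and phases of the isolated objects. We have evaluated these one-body quantities only to first order in the masses.

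The results are of lowest order in the transition quadrupoles, and they refer to nonrotating objects held by weak supports. Order $G^2$ is the last order at which the interaction at finite distance is independent of how such supports are built. A calculation at order $G^3$ would require either a model of the supports or objects in free orbit.

\end{document}
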